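\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Multiple mixing of principal algebraic actions]{Multiple mixing of principal algebraic actions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each element $f$ of the integral group ring of a countable group $\Gamma$ defines a \textit{principal algebraic action} $\alpha_f$ of $\Gamma$ on the compact dual of $\Z\Gamma/\Z\Gamma f$. Li, Peterson and Schmidt proved that $\alpha_f$ is ergodic if $\Gamma$ is not virtually cyclic and $f$ is injective on $\ell^2(\Gamma)$.

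We solve Rokhlin's multiple mixing problem for these actions over hyperbolic groups. Let $\Gamma$ be an infinite subgroup of a hyperbolic group, or of a group which is hyperbolic relative to virtually abelian subgroups, and let $f$ be injective on $\ell^2(\Gamma)$. Then $\alpha_f$ is mixing of all orders if and only if every element of infinite order acts ergodically (Theorem \ref{t:main}). In particular, every mixing principal action of a torsion-free hyperbolic group is mixing of all orders (Corollary \ref{c:hyperbolic}). Some restriction on the group is necessary: the Baumslag--Solitar group $BS(1,2)$ has a principal action on a connected group which is mixing, but not mixing of order four (Theorem \ref{t:BS}).
\end{abstract}

\maketitle

\section{Principal Algebraic Actions and Multiple Mixing}\label{s:intro}

Let $\Gamma$ be a countably infinite discrete group, and let $\T=\R/\Z$. For $f=\sum_\gamma f_\gamma\gamma\in\Z\Gamma$ consider the compact abelian group
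\[
X_f=\Bigl\{x\in\T^\Gamma:\ \sum\nolimits_{\gamma'}f_{\gamma'}x_{\gamma\gamma'}=0\ \text{ for all }\gamma\in\Gamma\Bigr\}.
\]
The \textit{principal algebraic action} $\alpha_f$ is the action of $\Gamma$ on $X_f$ given by $(\alpha_f^\gamma x)_{\gamma'}=x_{\gamma^{-1}\gamma'}$. It preserves the normalized Haar measure. The character group of $X_f$ is the left $\Z\Gamma$-module
\[
M_f=\Z\Gamma/\Z\Gamma f,
\]
where $\gamma a=a\circ\alpha_f^{\gamma^{-1}}$ for $a\in M_f$. We write $\gamma_n\to\infty$ if a sequence in $\Gamma$ eventually leaves each finite set.

\begin{defi}\label{d:mixing}
A sequence $(\gamma_{1,n},\dots,\gamma_{k,n})_{n\ge1}$ in $\Gamma^k$ is \textit{divergent} if $\gamma_{i,n}^{-1}\gamma_{j,n}\to\infty$ whenever $i\ne j$. A measure preserving action $\alpha$ of $\Gamma$ on a probability space $(X,\mu)$ is \textit{mixing of order $k$} if
\[
\lim_{n\to\infty}\mu\bigl(\alpha^{\gamma_{1,n}}B_1\cap\dots\cap\alpha^{\gamma_{k,n}}B_k\bigr)=\mu(B_1)\cdots\mu(B_k)
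\]
for all measurable sets $B_1,\dots,B_k$ and all divergent sequences. \textit{Mixing} means mixing of order two.
\end{defi}

Extending work of Hayes, Li, Peterson and Schmidt \cite{LPS} showed that $\alpha_f$ is ergodic if $\Gamma$ is not virtually cyclic and
\begin{equation}\label{eq:inj}
v\cdot f\ne0\quad\text{for every nonzero }v\in\ell^2(\Gamma,\R).
\end{equation}
Here we ask, under the same hypothesis, when $\alpha_f$ is mixing of all orders.

Rokhlin \cite{Rokhlin} proved that an ergodic automorphism of a compact abelian group is mixing of all orders, and asked whether mixing always implies multiple mixing. For a single transformation a positive answer has recently been given in \cite{OpenAI}. For algebraic $\Z^d$-actions the answer is negative in general, by Ledrappier's example \cite{Ledrappier}, but it is positive on connected groups, by a theorem of Schmidt and Ward \cite{SW} which rests on the theory of $S$-unit equations. For nonabelian acting groups connectedness no longer suffices (see \cite{Bhattacharya,BG} and Remark \ref{r:scope}). The usual sufficient conditions in that setting are density of the homoclinic group \cite{BL} and, for amenable groups, completely positive entropy \cite{RW}. Our main result needs no assumption on homoclinic points, entropy, connectedness or soficity.

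\begin{theo}\label{t:main}
Let $G$ be a finitely generated group which is hyperbolic relative to a finite, possibly empty, family of finitely generated virtually abelian subgroups. Let $\Gamma\subset G$ be an infinite subgroup, and let $f\in\Z\Gamma$ satisfy \eqref{eq:inj}. The following are equivalent.
\begin{enumerate}
\item $\alpha_f$ is mixing of all orders.
\item $\alpha_f$ is mixing.
\item $\alpha_f^\gamma$ is ergodic for every $\gamma\in\Gamma$ of infinite order.
\item Right multiplication by $f$ is injective on $\Z[\langle\gamma\rangle\backslash\Gamma]$ for every $\gamma\in\Gamma$ of infinite order.
\end{enumerate}
\end{theo}

The theorem applies to all infinite hyperbolic groups, including those with property~(T), to all lattices in $SO(n,1)$, and to limit groups. It does not extend to all torsion-free groups.

\begin{theo}\label{t:BS}
Let $\Gamma=BS(1,2)=\langle x,t\mid txt^{-1}=x^2\rangle$ and $f=t-1-x$. Then $f$ satisfies \eqref{eq:inj}, the group $X_f$ is connected, and $\alpha_f$ is mixing, but not mixing of order four.
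\end{theo}

\begin{rema}\label{r:scope}
(a) The proof of Theorem \ref{t:main} applies without change to the module $(\Z\Gamma)^l/(\Z\Gamma)^mf$, where $f$ is an $m\times l$ matrix over $\Z\Gamma$ which is injective on $\ell^2(\Gamma,\R)^m$.

(b) The implication (2)$\Rightarrow$(1) fails for general algebraic actions of hyperbolic groups, even on tori (cf.\ \cite{Bhattacharya,BG}). Let $\mathcal O\cong\Z^4$ be an order in an indefinite quaternion division algebra over $\mathbb Q$, and let $\Gamma$ be a torsion-free subgroup of finite index in its group of units of norm one. This surface group acts freely on $\mathcal O\smallsetminus\{0\}$, so that the dual action on $\T^4$ is mixing. However, the conjugates $\gamma_n$ of a fixed element $\gamma\ne1$ of trace $\tau$ satisfy $\gamma_n+\gamma_n^{-1}-\tau=0$, which rules out mixing of order three (Lemma \ref{l:criterion}).

(c) Our argument does not cover lattices of higher rank or mapping class groups in general, and we do not know whether Theorem \ref{t:main} holds for them.
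\end{rema}

The recent proof of Linnell's analytic zero-divisor conjecture for hyperbolic groups by Bunina, Miasnikov and Muliarchyk \cite{BMM} removes the hypothesis on $f$ in the torsion-free case.

\begin{coro}\label{c:hyperbolic}
If $\Gamma$ is a nontrivial torsion-free subgroup of a hyperbolic group, then every mixing principal algebraic $\Gamma$-action is mixing of all orders.
\end{coro}

\begin{proof}
For $f=0$ the action is a Bernoulli shift. Every $f\ne0$ satisfies \eqref{eq:inj} by \cite[Theorem A]{BMM}, so that Theorem \ref{t:main} applies.
\end{proof}

Theorem \ref{t:main} can also be read as a noncommutative finiteness theorem of $S$-unit type. Call a nonzero multiple $g\in\Z\Gamma f$ \textit{minimal} if no restriction of $g$ to a nonempty proper subset of its support lies in $\Z\Gamma f$.

\begin{coro}\label{c:lacunary}
Suppose that the equivalent conditions of Theorem \ref{t:main} hold, and let $B>0$. Up to left translation, $f$ has only finitely many minimal multiples $g$ with $\|g\|_1\le B$.
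\end{coro}

\begin{proof}
Otherwise there is a sequence of such multiples $g_n$, no two of which are translates of each other. Along a subsequence we can group their terms so that $g_n=\sum_{i=1}^k\gamma_{i,n}u_i$, where the $u_i\in\Z\Gamma$ are fixed and nonzero, $(\gamma_{i,n})$ is divergent, and $k\ge2$. By minimality $u_i\notin\Z\Gamma f$. In view of Lemma \ref{l:criterion} this contradicts condition (1).
\end{proof}

The proof of Theorem \ref{t:main} starts from an idea in \cite{LPS}: a spectral gap produces a square-summable solution of a linear system, and a square-summable solution with integer values has finite support. A failure of multiple mixing is an infinite linear system which may have no spectral gap, because of the abelian subgroups of $G$. We use the boundary of $G$ to split off exactly the part of the system which is due to these subgroups. What remains has a spectral gap and admits no nonzero solution in $M_f$.

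\section{Geometric results}\label{s:geometry}

In this section $G$ is as in Theorem \ref{t:main} and is not virtually abelian. Its Bowditch boundary $Z$, which is the Gromov boundary if there are no peripheral subgroups, is an infinite compact metrizable space on which $G$ acts as a geometrically finite convergence group. Let $\cE$ be the conjugation invariant family consisting of the maximal parabolic subgroups and of the maximal virtually cyclic subgroups which contain a loxodromic element. We use the following standard facts \cite{Bowditch1,Bowditch2,Tukia}.

\begin{itemize}
\item[(B1)] Every sequence $\gamma_n\to\infty$ has a subsequence for which there are $a,b\in Z$ with $\gamma_n\to a$ locally uniformly on $Z\smallsetminus\{b\}$ and $\gamma_n^{-1}\to b$ locally uniformly on $Z\smallsetminus\{a\}$. Equivalently, $G$ acts properly on the space of triples of distinct points.
\item[(B2)] Each $E\in\cE$ is finitely generated and virtually abelian. It is the stabilizer of its limit set $\Lambda_E\subset Z$, which has one or two points, and it acts properly and cocompactly on $Z\smallsetminus\Lambda_E$.
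\item[(B3)] Distinct members of $\cE$ have disjoint limit sets and finite intersection. If the stabilizer of $z\in Z$ is infinite, then it is contained in some $E\in\cE$ with $z\in\Lambda_E$.
\item[(B4)] If $\gamma_n,a,b$ are as in (B1), $E\in\cE$, and the cosets $\gamma_nE$ are distinct, then $\gamma_n\Lambda_E\to a$.
\end{itemize}

For parabolic $E$, property (B4) expresses that a parabolic point is not a conical limit point. If $\Lambda_E$ has two points, then one of them differs from $b$, so it is enough to see that the diameter of $\gamma_n\Lambda_E$ tends to zero. Suppose that $\gamma_n\Lambda_E$ converges along a subsequence to a pair of distinct points, and choose a third point $z$. By (B2) we can change $\gamma_n$ within $\gamma_nE$ so that $\gamma_n^{-1}z$ stays in a compact subset of $Z\smallsetminus\Lambda_E$. This contradicts properness on triples.

\begin{lemm}\label{l:pingpong}
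Let $E_1,\dots,E_s\in\cE$ with $E_t\ne E_{t+1}$ for $t<s$, and let $h_{t,n}\in E_t$ with $h_{t,n}\to\infty$ for each $t$. Then $h_{1,n}\cdots h_{s,n}\ne1$ for large $n$.
\end{lemm}

\begin{proof}
Take $z\in Z\smallsetminus\bigcup_t\Lambda_{E_t}$ and compact neighbourhoods $U_t$ of $\Lambda_{E_t}$ with $z\notin U_1$ and $U_{t+1}\cap\Lambda_{E_t}=\varnothing$. By (B2) we have $h_{s,n}z\in U_s$ and $h_{t,n}U_{t+1}\subset U_t$ for large $n$. Hence the product moves $z$ into $U_1$.
\end{proof}

We shall work with two normed left $\Z G$-modules. The first is
\[
\ell^2(G,\T)=\Bigl\{y\in\T^G:\ \|y\|^2=\sum\nolimits_\gamma|y_\gamma|^2<\infty\Bigr\},
\]
where $|\cdot|$ is the distance to $0$ in $\T$. The second is the Hilbert space ultrapower $\cH$ of $\ell^2(G,\C)$ along a fixed free ultrafilter on $\mathbb N$. On both of them $G$ acts isometrically by left translation. The main estimate of this section says that vectors which are spread out along different members of $\cE$ cannot cancel each other.

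\begin{prop}\label{p:estimate}
Let $E_1,\dots,E_s\in\cE$ and $\kappa\ge1$. There is an integer $L$ with the following property. For $c=1,\dots,s$ let $q_{c,1},\dots,q_{c,L}\in\Z E_c$ have pairwise disjoint supports and satisfy $\|q_{c,t}\|_1\le\kappa$. Let $\delta_1,\dots,\delta_s\in G$ be such that the sets $\delta_c\Lambda_{E_c}$ are distinct. If $\cA$ is $\ell^2(G,\T)$ or $\cH$, then
\begin{equation}\label{eq:estimate}
\max_c\|\sigma_c\|\le2\Bigl\|\sum\nolimits_c\delta_c\sigma_c\Bigr\|+2s(\kappa+1)\max_{c,t}\|(1-q_{c,t})\sigma_c\|
\end{equation}
for all $\sigma_1,\dots,\sigma_s\in\cA$.
\end{prop}

It is essential that $L$ does not depend on the $\delta_c$. We obtain this from a variant of Powers' averaging argument \cite{Powers}. Write $\lambda$ for the left regular representation of $G$, and $\mu\mapsto\mu^*$ for the usual involution on $\R G$. Fix a point $z_0\in Z$.

\begin{lemm}\label{l:angle}
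For $E,E'\in\cE$ there is a constant $C$ such that
\[
\|\lambda(\mu^*\delta\nu)\|\le C\bigl(\|\mu\|_2\|\nu\|_1+\|\mu\|_1\|\nu\|_2\bigr)
\]
for all $\mu\in\R E$, $\nu\in\R E'$, and all $\delta\in G$ with $\delta\Lambda_{E'}\ne\Lambda_E$.
\end{lemm}

\begin{proof}
We first show that there are open neighbourhoods $U$ of $\Lambda_E$ and $U'$ of $\Lambda_{E'}$ such that each double coset $E\delta E'$ with $\delta\Lambda_{E'}\ne\Lambda_E$ contains an element $\delta_0$ with $U\cap\delta_0U'=\varnothing$.

If not, choose for each $n$ a double coset $E\delta_nE'$ for which the $1/n$-neighbourhoods fail. By (B3) no double coset occurs infinitely often, so we may assume that they are distinct. Let $D\subset Z\smallsetminus\Lambda_E$ and $D'\subset Z\smallsetminus\Lambda_{E'}$ be compact sets whose translates under $E$, resp.\ $E'$, cover these two spaces. Left multiplication of $\delta_n$ by $E$ does not change $\delta_n^{-1}\Lambda_E$, and right multiplication by $E'$ does not change $\delta_n\Lambda_{E'}$. We can therefore arrange that $\delta_n\Lambda_{E'}$ meets $D$ and that $\delta_n^{-1}\Lambda_E$ meets $D'$. Pass to a subsequence with points $a,b$ as in (B1). Then (B4) gives $a\in D$ and $b\in D'$. Thus $a\notin\Lambda_E$ and $b\notin\Lambda_{E'}$, and for large $n$ the element $\delta_n$ maps a fixed neighbourhood of $\Lambda_{E'}$ into the complement of a fixed neighbourhood of $\Lambda_E$. This is a contradiction.

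For $B\subset Z$ let $P_B$ be the projection of $\ell^2(G,\C)$ onto the functions supported in $\{\gamma:\gamma z_0\in B\}$, so that $\lambda(\gamma)P_B=P_{\gamma B}\lambda(\gamma)$. Put $B=Z\smallsetminus U$ and $B'=Z\smallsetminus U'$. By (B2) the number $N$ of elements $h\in E$ with $hB\cap B\ne\varnothing$ is finite. Each coefficient of $\mu\mu^*$ is at most $\|\mu\|_2^2$ in absolute value, whence
\[
\|P_B\lambda(\mu)\|^2=\|P_B\lambda(\mu\mu^*)P_B\|\le N\|\mu\|_2^2 .
\]
Likewise $\|P_{B'}\lambda(\nu)\|^2\le N'\|\nu\|_2^2$. After translating $\mu$ and $\nu$ within $E$ and $E'$ we may assume that $\delta=\delta_0$. Then $P_U\lambda(\delta)P_{U'}=0$, so that $\lambda(\delta)=P_B\lambda(\delta)+P_U\lambda(\delta)P_{B'}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:estimate}]
The inequality \eqref{eq:estimate} passes to ultrapowers, so we may take $\cA=\ell^2(G,\T)$ or $\cA=\ell^2(G,\C)$. In both cases each $\sigma\in\cA$ has a pointwise absolute value $|\sigma|\in\ell^2(G,\R)$. Put
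\[
S=\max_c\|\sigma_c\|,\qquad R=\max_{c,t}\|(1-q_{c,t})\sigma_c\|,\qquad y=\sum\nolimits_c\delta_c\sigma_c ,
\]
and $\mu_c=L^{-1}\sum_t|q_{c,t}|\in\R E_c$. Then $\|\mu_c\|_1\le\kappa$ and $\|\mu_c\|_2\le\kappa L^{-1/2}$. Averaging the triangle inequality for $\sigma_c=q_{c,t}\sigma_c+(1-q_{c,t})\sigma_c$ over $t$ gives
\[
|\sigma_c|\le\mu_c\cdot|\sigma_c|+r_c,\qquad\text{where }r_c\ge0\text{ and }\|r_c\|\le R .
\]
Let $C$ be a constant as in Lemma \ref{l:angle} for all pairs $E_c,E_{c'}$. For $c\ne c'$ we get
\[
\bigl\langle\delta_c|\sigma_c|,\delta_{c'}|\sigma_{c'}|\bigr\rangle
\le\bigl\langle\delta_c\mu_c|\sigma_c|,\delta_{c'}\mu_{c'}|\sigma_{c'}|\bigr\rangle+(\kappa+1)RS
\le\frac{2C\kappa^2}{\sqrt L}S^2+(\kappa+1)RS .
\]
Choose $c$ with $\|\sigma_c\|=S$, and take the inner product of $\delta_c|\sigma_c|$ with the inequality $\delta_c|\sigma_c|\le|y|+\sum_{c'\ne c}\delta_{c'}|\sigma_{c'}|$. This yields
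\[
S^2\le S\|y\|+2sC\kappa^2L^{-1/2}S^2+s(\kappa+1)RS,
\]
which implies \eqref{eq:estimate} as soon as $2sC\kappa^2L^{-1/2}\le1/2$.
\end{proof}

Let $F\in C(Z)$ act on $\ell^2(G,\C)$ as multiplication by the function $\gamma\mapsto F(\gamma z_0)$. This representation of $C(Z)$ passes to $\cH$, where it has a spectral measure $P$ on the Borel subsets of $Z$. We have
\[
\gamma P(B)\xi=P(\gamma B)\gamma\xi\qquad(\gamma\in G,\ \xi\in\cH).
\]
We say that $\xi\in\cH$ is \textit{carried by} $B$ if $P(B)\xi=\xi$, and that $\xi$ is \textit{atomless} if $P(\{z\})\xi=0$ for all $z\in Z$. The atomless vectors form the orthogonal complement of $\bigoplus_zP(\{z\})\cH$, and hence a closed $G$-invariant subspace.

\begin{lemm}\label{l:weak}
\textup{(1)} If $\xi\in\cH$ is atomless, then $\gamma\xi\to0$ weakly as $\gamma\to\infty$ in $G$.

\textup{(2)} If $E\in\cE$ and $\xi\in\cH$ is carried by $Z\smallsetminus\Lambda_E$, then $h\xi\to0$ weakly as $h\to\infty$ in $E$.
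\end{lemm}

\begin{proof}
(1) It suffices to test against an atomless vector $\eta$, along a sequence $\gamma_n$ with points $a,b$ as in (B1). If $U_a$ and $U_b$ are open neighbourhoods of these points, then $\gamma_n(Z\smallsetminus U_b)\subset U_a$ for large $n$, and so
\[
|\langle\gamma_n\xi,\eta\rangle|\le\|P(U_b)\xi\|\,\|\eta\|+\|\xi\|\,\|P(U_a)\eta\| .
\]
The right-hand side tends to zero as the neighbourhoods shrink.

(2) It suffices to test against a vector $\eta$ carried by $Z\smallsetminus\Lambda_E$. By approximation we may assume that $\xi$ and $\eta$ are carried by a compact subset of $Z\smallsetminus\Lambda_E$. Then (B2) shows that $\langle h\xi,\eta\rangle=0$ for all but finitely many $h\in E$.
\end{proof}

\section{Vanishing results}\label{s:vanishing}

We keep the notation of Section \ref{s:geometry}. All homomorphisms below are homomorphisms of left $\Z G$-modules. The first proposition holds for every countable group. It is modelled on \cite[Proposition 2.4]{LPS}.

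\begin{prop}\label{p:transfer}
Let $K$ be a finitely generated $\Z G$-module such that
\[
\Hom(K,\cH)=0\qquad\text{and}\qquad\Hom(K,\ell^2(G,\T))=0 .
\]
If right multiplication by $f\in\Z G$ is injective on $\ell^2(G,\R)$, then $\Hom(K,\Z G/\Z Gf)=0$.
\end{prop}

\begin{proof}
Present $K$ as the quotient of $(\Z G)^m$ by the submodule generated by rows $\rho_1,\rho_2,\dots$. A homomorphism from $K$ to a module $\cA$ is then a column $x\in\cA^m$ with $\rho_\nu x=0$ for all $\nu$. Let $Q_N$ be the matrix with rows $\rho_1,\dots,\rho_N$, acting by left convolution on $\ell^2(G,\C)^m$. If no $Q_N$ were bounded below, there would be unit vectors $x_N$ with $\|Q_Nx_N\|<1/N$, and they would define a nonzero homomorphism $K\to\cH$. Hence some $Q=Q_N$ is bounded below. Its left inverse $T=(Q^*Q)^{-1}Q^*$ is bounded, preserves real vectors, and commutes with right translations.

A homomorphism $K\to\Z G/\Z Gf$ is represented by a column $u\in(\Z G)^m$ such that $\rho_\nu u=g_\nu f$ with $g_\nu\in\Z G$ for every $\nu$. Let $g$ be the column with entries $g_1,\dots,g_N$, and put $b=Tg\in\ell^2(G,\R)^m$. Then
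\[
bf=T(gf)=TQu=u .
\]
It follows that $(\rho_\nu b-g_\nu)f=0$, and hence that $\rho_\nu b=g_\nu\in\Z G$, for \textit{every} $\nu$. The reduction of $b$ modulo $1$ therefore defines a homomorphism $K\to\ell^2(G,\T)$, which must vanish. So $b$ is integer-valued and square-summable. Thus $b\in(\Z G)^m$, and the entries of $u=bf$ lie in $\Z Gf$.
\end{proof}

We now attach to each divergent sequence a module to which this proposition applies. Each $E\in\cE$ is its own normalizer, by (B2) and (B3). We can therefore choose free abelian normal subgroups $H_E\subset E$ of finite index such that $H_{\gamma E\gamma^{-1}}=\gamma H_E\gamma^{-1}$ for all $\gamma\in G$.

Let $(\gamma_{1,n},\dots,\gamma_{k,n})_{n\ge1}$ be a divergent sequence in $G^k$. For $E\in\cE$ define an equivalence relation on $\{1,\dots,k\}$ by
\[
i\sim_Ej\iff\gamma_{i,n}^{-1}\gamma_{j,n}\in H_E\ \text{ for all }n .
\]
A \textit{cluster} is a pair $c=(E_c,I_c)$, where $E_c\in\cE$ and $I_c$ is a class of $\sim_{E_c}$ with at least two elements. By (B3) two distinct indices belong to at most one common cluster, so there are only finitely many clusters. We write $H_c$ and $\Lambda_c$ for $H_{E_c}$ and $\Lambda_{E_c}$. The set $\Lambda_{c,n}=\gamma_{i,n}\Lambda_c$ does not depend on the choice of $i\in I_c$.

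By \textit{normalizing} a sequence we mean replacing $\gamma_{i,n}$ with $\gamma_{i,n}\gamma_{i,1}^{-1}$.

\begin{lemm}\label{l:reduced}
By passing to subsequences and normalizing, any divergent sequence can be changed into one with the following properties.
\begin{itemize}
\item[(R1)] $\gamma_{i,1}=1$ for all $i$.
\item[(R2)] If $i\ne j$ and $\gamma_{i,n}^{-1}\gamma_{j,n}$ lies in a single right coset of some $E\in\cE$ for infinitely many $n$, then $i\sim_Ej$.
\item[(R3)] For each $n$, the sets $\Lambda_{c,n}$ belonging to distinct clusters are disjoint.
\item[(R4)] The bipartite graph which joins each cluster $c$ to the indices in $I_c$ is a forest.
\end{itemize}
\end{lemm}

\begin{proof}
Pass to a subsequence such that, for each pair $i\ne j$, the elements $\gamma_{i,n}^{-1}\gamma_{j,n}$ either all lie in one right coset of some $H_E$, or visit each right coset of each member of $\cE$ only finitely often. This alternative survives both of our operations. After normalizing we have (R1), and the coset in the first case is $H_E$ itself. Since distinct members of $\cE$ have finite intersection, (R2) follows.

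Suppose that $\Lambda_{c,n}=\Lambda_{c',n}$ for infinitely many $n$, and choose $i\in I_c$ and $j\in I_{c'}$ with $i\ne j$. For these $n$ the elements $\gamma_{i,n}^{-1}\gamma_{j,n}$ map $\Lambda_{c'}$ to $\Lambda_c$, so they lie in one right coset of $E_c$. By (R2) we have $i\sim_{E_c}j$. Hence $\Lambda_{c'}=\Lambda_c$ and $j\in I_c$, which means that $c=c'$. In view of (B3), condition (R3) therefore holds for all large $n$. Discard the earlier terms and normalize again. By (R2) this only conjugates the groups $E_c$, and leaves the sets $I_c$ and $\Lambda_{c,n}$ unchanged. Now (R1)--(R3) hold.

Finally, let $i_1,c_1,i_2,\dots,i_s,c_s,i_{s+1}=i_1$ be a cycle in the graph. Consecutive clusters are distinct and share an index, so their groups are distinct. The elements $h_{t,n}=\gamma_{i_t,n}^{-1}\gamma_{i_{t+1},n}\in E_{c_t}$ tend to infinity and have product $1$, contrary to Lemma \ref{l:pingpong}.
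\end{proof}

For the rest of this section fix a divergent sequence satisfying (R1)--(R4). In each tree of the forest choose an index as a root, and let $I_0$ be the set of roots. Each cluster $c$ then has a parent $p(c)\in I_c$ and a nonempty set of children $J_c=I_c\smallsetminus\{p(c)\}$. The set $I_0$ and the sets $J_c$ partition $\{1,\dots,k\}$. Put
\[
\delta_{c,n}=\gamma_{p(c),n},\qquad h_{j,n}=\delta_{c,n}^{-1}\gamma_{j,n}\in H_c\quad(j\in J_c).
\]

Let $e_1,\dots,e_k$ be the standard basis of $(\Z G)^k$, and let $e_i'$ be the sum of $e_i$ and of all $e_j$ for which $j$ is a proper descendant of $i$. Then $e_i=e_i'-\sum_{c:\,p(c)=i}\sum_{j\in J_c}e_j'$, so the $e'_i$ form another basis. Summation by parts along the forest gives
\begin{equation}\label{eq:vn}
v_n\coloneqq\sum_{i=1}^k\gamma_{i,n}e_i=\sum_{i\in I_0}\gamma_{i,n}e_i'+\sum_c\delta_{c,n}w_{c,n},
\qquad w_{c,n}\coloneqq\sum_{j\in J_c}(h_{j,n}-1)e_j' .
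\end{equation}
Let $V\subset(\Z G)^k$ be the submodule generated by all $v_n$. Let $W$ be the submodule generated by the $e_i'$ with $i\in I_0$ and by all $w_{c,n}$. By \eqref{eq:vn} we have $V\subset W$.

\begin{prop}\label{p:vanishing}
The module $K=W/V$ is finitely generated, and
\[
\Hom(K,\cH)=0,\qquad\Hom(K,\ell^2(G,\T))=0 .
\]
\end{prop}

For a cluster $c$ let $F_c=\bigoplus_{j\in J_c}\Z H_c\,e_j'$, and let $W_c\subset F_c$ be the $\Z H_c$-submodule generated by the elements $w_{c,n}$, $n\ge1$.

\begin{lemm}\label{l:annihilator}
Put $\kappa=2^kk!$. For each cluster $c$ there are elements $q_{c,1},q_{c,2},\ldots\in\Z H_c$ with pairwise disjoint supports such that $\|q_{c,t}\|_1\le\kappa$ and $(1-q_{c,t})F_c\subset W_c$ for all $t$.
\end{lemm}

\begin{proof}
It suffices to find one such element whose support avoids a given finite set $S\subset H_c$. Relabel so that $J_c=\{1,\dots,m\}$, and put $h_{0,n}=1$. Then $h_{j,n}^{-1}h_{j',n}\to\infty$ for distinct $j,j'\in\{0,\dots,m\}$. The ring $\Z H_c$ is commutative. By Cramer's rule, for any $n_1,\dots,n_m$ the determinant
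\[
\det\bigl(h_{j,n_l}-1\bigr)_{l,j=1}^m
\]
multiplies $F_c$ into $W_c$. Its expansion is a sum of at most $\kappa$ terms $\pm\prod_lh_{j_l,n_l}$ with $j_l\in\{0,\dots,m\}$, in which the tuple $(j_1,\dots,j_m)=(1,\dots,m)$ occurs exactly once. Dividing by that term we obtain an element $1-q$, where $q$ is a sum of at most $\kappa$ terms
\begin{equation}\label{eq:terms}
\pm\prod\nolimits_lh_{l,n_l}^{-1}h_{j_l,n_l},\qquad(j_1,\dots,j_m)\ne(1,\dots,m).
\end{equation}
Choose $n_1,\dots,n_m$ in this order. Consider a term \eqref{eq:terms}, and let $l$ be its last position with $j_l\ne l$. This term depends only on $n_1,\dots,n_l$, and it is supported outside $S$ if $n_l$ is large enough. Hence we can make the support of $q$ disjoint from $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vanishing}]
The rings $\Z H_c$ are Noetherian, so each $W_c$ is finitely generated. Hence $W$ and $K$ are finitely generated.

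Let $\cA$ be $\cH$ or $\ell^2(G,\T)$, and let $\varphi\colon W\to\cA$ be a homomorphism which vanishes on $V$. We have to show that $\varphi=0$. In $\ell^2(G,\T)$, \textit{weak} convergence will mean pointwise convergence. In both cases bounded sequences have weakly convergent subsequences, and each element of $\Z G$ acts weakly continuously.

\smallskip
\textit{Step 1: the vectors $\varphi(w_{c,n})$ are bounded.} Since $\varphi(v_n)=0$, equation \eqref{eq:vn} gives
\[
\Bigl\|\sum\nolimits_c\delta_{c,n}\varphi(w_{c,n})\Bigr\|\le\sum\nolimits_{i\in I_0}\|\varphi(e_i')\| .
\]
Let $q_{c,t}$ be as in Lemma \ref{l:annihilator}. For $j\in J_c$ the element $(1-q_{c,t})e_j'$ lies in $W_c\subset W$. As $H_c$ is abelian,
\begin{equation}\label{eq:commute}
(1-q_{c,t})\varphi(w_{c,n})=\sum_{j\in J_c}(h_{j,n}-1)\,\varphi\bigl((1-q_{c,t})e_j'\bigr).
\end{equation}
For fixed $t$ the right-hand side is bounded in $n$. By (R3), Proposition \ref{p:estimate} applies for every $n$, with the same $L$. It shows that $\sup_{c,n}\|\varphi(w_{c,n})\|<\infty$.

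\smallskip
\textit{Step 2: away from the limit sets, $\varphi$ extends to $(\Z G)^k$.} Put $\Pi_c=P(Z\smallsetminus\Lambda_c)$ if $\cA=\cH$, and let $\Pi_c$ be the identity if $\cA=\ell^2(G,\T)$. The map $\Pi_c$ commutes with $H_c$, and
\begin{equation}\label{eq:decay}
h\eta\to0\text{ weakly as }h\to\infty\text{ in }H_c,\qquad\text{for every }\eta\in\Pi_c\cA .
\end{equation}
For $\cH$ this is Lemma \ref{l:weak}(2), and for $\ell^2(G,\T)$ it is obvious.

For $j\in J_c$ let $\xi_j'\in\Pi_c\cA$ be a weak limit point of the bounded sequence $h_{j,n}^{-1}\Pi_c\varphi(w_{c,n})$. Apply $h_{j,n}^{-1}\Pi_c$ to \eqref{eq:commute} and pass to the limit. The sequences $h_{j,n}^{-1}$ and $h_{j,n}^{-1}h_{j',n}$ with $j'\ne j$ tend to infinity, so \eqref{eq:decay} leaves a single term:
\begin{equation}\label{eq:extend}
(1-q_{c,t})\xi_j'=\Pi_c\varphi\bigl((1-q_{c,t})e_j'\bigr)\qquad\text{for all }t .
\end{equation}
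Define $\psi\colon(\Z G)^k\to\cA$ by $\psi(e_i')=\varphi(e_i')$ for $i\in I_0$, and by $\psi(e_j')=\xi_j'$ for $j\notin I_0$. By \eqref{eq:commute} and \eqref{eq:extend}, the vector $\eta=\Pi_c\varphi(w_{c,n})-\psi(w_{c,n})\in\Pi_c\cA$ satisfies $\eta=q_{c,t}\eta$ for all $t$. The $q_{c,t}$ have bounded $\ell^1$-norms and disjoint supports, so $q_{c,t}\eta\to0$ weakly as $t\to\infty$, by \eqref{eq:decay}. Hence $\eta=0$, that is,
\begin{equation}\label{eq:tau}
\varphi(w_{c,n})=\psi(w_{c,n})+\tau_{c,n},\qquad\text{where }\Pi_c\tau_{c,n}=0 .
\end{equation}
With $\xi_i=\psi(e_i)$ the equation $\varphi(v_n)=0$ now reads
\begin{equation}\label{eq:main}
\sum_{i=1}^k\gamma_{i,n}\xi_i+\sum_c\delta_{c,n}\tau_{c,n}=0\qquad(n\ge1).
\end{equation}
It remains to show that all $\xi_i$ and all $\tau_{c,n}$ vanish.

If $\cA=\ell^2(G,\T)$, then $\tau_{c,n}=0$. Multiplying \eqref{eq:main} by $\gamma_{i,n}^{-1}$ and letting $n\to\infty$ gives $\xi_i=0$, which finishes this case. From now on let $\cA=\cH$, so that $\tau_{c,n}$ is carried by $\Lambda_c$.

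\smallskip
\textit{Step 3: $\xi_i$ is carried by the union of the sets $\Lambda_c$ with $i\in I_c$.} Project \eqref{eq:main} onto the atomless subspace. The second sum disappears. Multiplying by $\gamma_{i,n}^{-1}$ and using Lemma \ref{l:weak}(1), we find that the atomless part of $\xi_i$ is zero.

Now let $z\in Z$ with $\varepsilon=\|P(\{z\})\xi_i\|>0$. Let $Y\subset Z$ be the finite set consisting of $\bigcup_c\Lambda_c$ and of all points $y$ with $\|P(\{y\})\xi_j\|\ge\varepsilon/k$ for some $j$. We claim that for every $n$ there is an index $j\ne i$ with
\begin{equation}\label{eq:Y}
\gamma_{i,n}z\in\gamma_{j,n}Y .
\end{equation}
Apply $P(\{\gamma_{i,n}z\})$ to \eqref{eq:main}. If the term belonging to a cluster $c$ survives, then $\gamma_{i,n}z\in\Lambda_{c,n}$, and any $j\in I_c\smallsetminus\{i\}$ will do. Otherwise the $i$-th term, which has norm $\varepsilon$, is cancelled by the other terms of the first sum. One of these has norm at least $\varepsilon/k$, and \eqref{eq:Y} holds again.

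Consequently there are a fixed $j\ne i$ and a fixed $y\in Y$ with $\gamma_{i,n}^{-1}\gamma_{j,n}y=z$ for infinitely many $n$. These elements $\gamma_{i,n}^{-1}\gamma_{j,n}$ lie in one right coset of the stabilizer of $z$, which is therefore infinite. By (B3) this stabilizer is contained in some $E\in\cE$ with $z\in\Lambda_E$, and (R2) gives $i\sim_Ej$. So $z\in\Lambda_c$ for a cluster $c$ with $i\in I_c$.

\smallskip
\textit{Step 4: conclusion.} By (R1) we have $w_{c,1}=0$, and hence $\tau_{c,1}=0$. For $n=1$, equation \eqref{eq:main} thus says that $\sum_i\xi_i=0$. The sets $\Lambda_c=\Lambda_{c,1}$ are disjoint by (R3), so Step 3 gives
\begin{equation}\label{eq:cluster}
\sum\nolimits_{i\in I_c}P(\Lambda_c)\xi_i=0\qquad\text{for every cluster }c .
\end{equation}
We prove that $\xi_i=0$ by induction, starting from the leaves of the forest. Assume that $\xi_j=0$ for all proper descendants $j$ of $i$, and let $c$ be a cluster with $i\in I_c$. If $i=p(c)$, then $P(\Lambda_c)\xi_i=0$ by \eqref{eq:cluster}. If $i\in J_c$, then $\xi_i=\psi(e_i')=\xi_i'\in\Pi_c\cH$, and again $P(\Lambda_c)\xi_i=0$. By Step 3 it follows that $\xi_i=0$.

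Equation \eqref{eq:main} has now become $\sum_c\delta_{c,n}\tau_{c,n}=0$. Its summands are carried by the disjoint sets $\Lambda_{c,n}$, so each of them is zero. Hence $\varphi$ vanishes on all generators of $W$.
\end{proof}

\section{Multiple mixing of principal actions}\label{s:mixing}

The integral of a product of characters of a compact abelian group is $1$ if the product is trivial and $0$ otherwise. Approximation by trigonometric polynomials therefore gives the following standard criterion (cf.\ \cite{SW} and \cite[Section 27]{DSAO}).

\begin{lemm}\label{l:criterion}
Let $M$ be a countable $\Z\Gamma$-module. The dual action of $\Gamma$ on $\widehat M$ is mixing of order $k$ if and only if, for every divergent sequence in $\Gamma^k$, the system
\begin{equation}\label{eq:relation}
\gamma_{1,n}a_1+\dots+\gamma_{k,n}a_k=0\qquad(n\ge1)
\end{equation}
has only the solution $a_1=\dots=a_k=0$ in $M$. In particular, the action is mixing if and only if all nonzero elements of $M$ have finite stabilizers.
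\end{lemm}

The theorem of Schmidt and Ward \cite{SW} states that a mixing $\Z^d$-action by automorphisms of a compact connected abelian group is mixing of all orders. For subactions of principal actions, connectedness is not needed.

\begin{lemm}\label{l:abelian}
Let $\Gamma$ be a countable group, let $f\in\Z\Gamma$ satisfy \eqref{eq:inj}, and let $H\cong\Z^d$ be a subgroup of $\Gamma$. Assume that no $h\in H\smallsetminus\{1\}$ fixes a nonzero element of $M_f$. Then, for every divergent sequence in $H^k$, the system \eqref{eq:relation} has only the zero solution in $M_f$.
\end{lemm}

\begin{proof}
Let $M_0$ be the torsion subgroup of $M_f$. If $h\ne1$ and $(h-1)a\in M_0$, then a nonzero integer multiple of $a$ is fixed by $h$, so that $a\in M_0$. The action of $H$ on the connected group dual to $M_f/M_0$ is therefore mixing. By the Schmidt--Ward theorem, every solution of \eqref{eq:relation} lies in $M_0$.

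Suppose that there is a nonzero solution. After multiplying it by a suitable integer we obtain a nonzero solution in $M_f[p]=\{a\in M_f:pa=0\}$ for some prime $p$. If $u\in\Z\Gamma$ represents an element of $M_f[p]$, then $pu=gf$ for a unique $g\in\Z\Gamma$, and $g\in p\Z\Gamma$ exactly when $u\in\Z\Gamma f$. Hence $u\mapsto g\bmod p$ embeds the module $M_f[p]$ in $(\Z/p\Z)\Gamma$. There the terms of \eqref{eq:relation} have disjoint supports for large $n$, so they all vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. An automorphism of a compact abelian group is ergodic if and only if it has no nontrivial periodic character. Condition (3) thus says that no element of infinite order fixes a nonzero element of $M_f$.

(3)$\Leftrightarrow$(4). Let $\gamma$ have infinite order, and consider the solutions $u,g\in\Z\Gamma$ of $(1-\gamma)u=gf$. Left multiplication by $1-\gamma$ and right multiplication by $f$ are injective on $\Z\Gamma$, so $u\in\Z\Gamma f$ if and only if $g\in(1-\gamma)\Z\Gamma$. Hence $\gamma$ fixes a nonzero element of $M_f$ if and only if $f$ annihilates a nonzero element of $\Z\Gamma/(1-\gamma)\Z\Gamma=\Z[\langle\gamma\rangle\backslash\Gamma]$.

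(3)$\Rightarrow$(1). Let $a_1,\dots,a_k\in M_f$ solve \eqref{eq:relation} for a divergent sequence in $\Gamma^k$. By Lemma \ref{l:criterion} we must show that all $a_i$ are zero. We are free to pass to subsequences. We may also normalize, provided that we replace $a_i$ with $\gamma_{i,1}a_i$. Both operations keep the sequence in $\Gamma^k$.

If $G$ is virtually abelian, these operations move the sequence into a free abelian subgroup of finite index in $\Gamma$, and Lemma \ref{l:abelian} applies. Otherwise we may assume (R1)--(R4) and use the notation of Section \ref{s:vanishing}. By decomposing $G$ into left cosets of $\Gamma$ we see that right multiplication by $f$ is injective on $\ell^2(G,\R)$, and that $M_f$ embeds in $\Z G/\Z Gf$. Define
\[
\theta\colon(\Z G)^k\longrightarrow\Z G/\Z Gf,\qquad\theta(e_i)=a_i .
\]
By \eqref{eq:relation}, $\theta$ vanishes on $V$. Its restriction to $W$ thus defines a homomorphism $W/V\to\Z G/\Z Gf$, which is zero by Propositions \ref{p:transfer} and \ref{p:vanishing}. The elements $b_i=\theta(e_i')$ lie in $M_f$, and we conclude that $b_i=0$ for $i\in I_0$, and that
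\[
\sum_{j\in J_c}h_{j,n}b_j-\sum_{j\in J_c}b_j=0\qquad(n\ge1)
\]
for every cluster $c$. The last system is of the form \eqref{eq:relation}, for a divergent sequence in the finitely generated free abelian group $H_c\cap\Gamma$. By (3) and Lemma \ref{l:abelian}, $b_j=0$ for all $j\in J_c$. So $\theta$ vanishes on the basis $e_1',\dots,e_k'$, and all $a_i$ are zero.
\end{proof}

In $BS(1,2)$ the cosets of the cyclic subgroup $\langle t\rangle$ form arbitrarily large quadrilaterals, of the kind excluded by (R4). They are the source of our counterexample.

\begin{proof}[Proof of Theorem \ref{t:BS}]
Let $A$ be the integral group ring of the normal subgroup $\{x^r:r\in\Z[1/2]\}$ of $\Gamma$. It is an integral domain, and $\Z\Gamma$ is a skew Laurent polynomial ring over $A$, so $\Z\Gamma$ has no zero-divisors. As $\Gamma$ is amenable, \eqref{eq:inj} follows from \cite[Proposition 1.4]{LPS}.

Make $A$ a $\Z\Gamma$-module by letting $x$ act by multiplication and $t$ by $x^r\mapsto x^{2r}$. The augmentation ideal $I\subset A$ is a submodule. It is generated by $a=1-x$, because $t^{-n}a=1-x^{2^{-n}}$. Since $ta=(1+x)a$, we obtain a surjective homomorphism $M_f\to I$ sending $1$ to $a$. Modulo $\Z\Gamma f$ we have $t^{m+1}\equiv(1+x^{2^m})t^m$ for all $m\in\Z$. Every element of $M_f$ is therefore represented by $gt^{-n}$ for some $g\in A$ and $n\ge0$, and its image $g(1-x^{2^{-n}})$ vanishes only if $g=0$. Thus $M_f\cong I$. This group is torsion-free, so $X_f$ is connected.

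The group $\Gamma$ permutes the exponents $r\in\Z[1/2]$ faithfully by increasing affine maps. The support of a nonzero element of $I$ is a finite set with at least two points, and an increasing affine map which preserves such a set is the identity. By Lemma \ref{l:criterion}, $\alpha_f$ is mixing.

Finally, take $r=2^n$ and $s=2^{2n}$ in the identity
\[
(1-x^r)+x^r(1-x^s)-(1-x^s)-x^s(1-x^r)=0 .
\]
It becomes
\[
t^na+x^{2^n}t^{2n}a-t^{2n}a-x^{2^{2n}}t^na=0\qquad(n\ge1).
\]
The sequence $(t^n,\,x^{2^n}t^{2n},\,t^{2n},\,x^{2^{2n}}t^n)$ is divergent. Indeed, for any two of its entries either the exponents of $t$ differ by $n$, or the quotient $\gamma_{i,n}^{-1}\gamma_{j,n}$ is one of $x^{\pm2^n}$ and $x^{\pm2^{-n}}$. By Lemma \ref{l:criterion}, $\alpha_f$ is not mixing of order four.
\end{proof}

\end{document}
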